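# An injective proof of the Lam–Postnikov–Pylyavskyy inequality for hybrid Grothendieck polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Kang and Liu proved that $H_{\lambda\vee\mu}H_{\lambda\wedge\mu}-H_\lambda H_\mu$ is Schur positive, coefficientwise in all parameters, where $H_\lambda$ is the hybrid Grothendieck polynomial. We give a short proof by an explicit injection. It assumes only row insertion and the classical Littlewood–Richardson rule. The same injection gives the Okounkov inequality for $H_\lambda$.

## 1. Introduction

For finite nonempty sets of positive integers, write $A\le B$ if $\max A\le\min B$. A *set-valued reverse plane partition* of shape $\lambda$ is a filling $T$ of $\lambda$ by such sets that weakly increases along rows and down columns. The *hybrid Grothendieck polynomial* is
$$H_\lambda=\sum_T\ \prod_{i\ge1} x_i^{\mathrm{ircont}_i(T)}\,t_i^{\mathrm{ceq}_i(T)}\,w_i^{\mathrm{ex}_i(T)},$$
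summed over these fillings, where

- $\mathrm{ircont}_i(T)$ is the number of columns in which $i$ occurs;
- $\mathrm{ceq}_i(T)$ is the number of $j\le\lambda_{i+1}$ with $\max T(i,j)=\min T(i+1,j)$;
- $\mathrm{ex}_i(T)=\sum_j(|T(i,j)|-1)$.

Let $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. Write $F\le_s G$ if every Schur coefficient of $G-F$ lies in $\mathbb Z_{\ge0}[\mathbf t,\mathbf w]$.

**Theorem** (Guo–Kang–Liu [GKL, Theorem 1.5]). *For all partitions $\lambda$ and $\mu$,*
$$H_\lambda H_\mu\le_s H_{\lambda\vee\mu}H_{\lambda\wedge\mu}.$$

### Previous work

The Schur case $\mathbf t=\mathbf w=0$ is due to Lam, Postnikov and Pylyavskyy [LPP]. Their proof uses the Temperley–Lieb immanants of Rhoades and Skandera [RS] and Haiman's positivity theorem [H], which rests on Kazhdan–Lusztig theory. Speyer [S] reproved and strengthened this case using a new Littlewood–Richardson model called skeps, together with $L$-convexity and the Ahlswede–Daykin inequality.

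Chan, Chen, Pak and Soskin [CCPS] proved the stable and dual stable Grothendieck cases. Their main tool is the Schur orchestra inequality, which they prove with Temperley–Lieb immanants. The stable case was later strengthened to Grothendieck positivity using geometric Satake [GKLX].

To my knowledge, the only previous proof of the full theorem is that of [GKL]. It expands $H_\lambda$ in Schur functions by insertion and jeu de taquin. It then derives a multivariate Reuter–Lovász–Saks inequality from the multivariate Ahlswede–Daykin inequality of [CP], and uses it to verify the hypotheses of a variant of the Schur orchestra inequality.

### What is new

We show that each coefficient of $H_\lambda H_\mu$ counts pairs of integer solutions of systems of inequalities $z_i-z_j\le c$. The two members of a pair solve the *same* system, and they are coupled only through their *sum*. Exchanging suitable coordinates between them proves the theorem.

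This removes all the correlation inequalities, the immanants, Kazhdan–Lusztig theory and jeu de taquin. The Schur case is not assumed. The argument also gives the Okounkov inequality for $H_\lambda$ (Section 6), which [GKL] announces without proof as needing additional techniques.

There are three lemmas. Each has antecedents, and each is proved here in full.

- Lemma 1 is a version of the cell transfer of Lam and Pylyavskyy [LP1], who used it to prove monomial positivity.
- Lemma 2 is the Schur expansion of [GKL], reindexed. Our proof combines the insertion arguments known for the two special cases [Bu, LP2].
- Lemma 3 is a form of Speyer's skep rule and its symmetry [S], in coordinates to which cell transfer applies. We derive it directly with Bender–Knuth involutions. These were applied to interleaved tableaux by Nguyen, Nguyen and Woodruff [NNW], whose tableaux were related to skeps by Le and Nguyen [LN].

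### Conventions and the two facts we assume

It suffices to prove the theorem in the variables $x_1,\dots,x_n$ for every large $n$. Fix $n\ge\ell(\lambda),\ell(\mu)$. From now on all letters lie in $\{1,\dots,n\}$, and all partitions have at most $n$ parts and are viewed as vectors in $\mathbb Z^n$. "Tableau" means semistandard tableau.

Write $\alpha\prec\beta$ if $\beta/\alpha$ is a *horizontal strip*, that is, $\beta_1\ge\alpha_1\ge\beta_2\ge\dots\ge\beta_n\ge\alpha_n$. We call $\beta/\alpha$ a *vertical strip* if $0\le\beta_k-\alpha_k\le1$ for all $k$. Strips may be empty.

The *profile* of a skew shape is the vector $a=(a_0,\dots,a_n)$, where $a_k$ is its number of boxes in the first $k$ rows. For vectors indexed in this way, write
$$a\triangleright a'\quad\text{if}\quad a_{k-1}\ge a'_k\ \text{ for }1\le k\le n.$$

**Pieri bijection** [F, §1.1]. Fix $\alpha$. Row insertion is a bijection from pairs (tableau of shape $\alpha$, weakly increasing word) to tableaux whose shape is $\alpha$ plus a horizontal strip. The same holds for strictly decreasing words and vertical strips.

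**Littlewood–Richardson rule** [F, §5.2]. The coefficient $c^\kappa_{\nu\gamma}$ of $s_\kappa$ in $s_\nu s_\gamma$ is the number of chains $\gamma=\kappa^0\prec\dots\prec\kappa^n=\kappa$ whose strips have sizes $\nu_1,\dots,\nu_n$ and profiles $a^1\triangleright\dots\triangleright a^n$.

This is the usual rule: fill the $i$th strip with the letter $i$, and $\triangleright$ is the lattice word condition.

## 2. Exchanging coordinates

A *difference system* is a set $P\subseteq\mathbb Z^N$ defined by conditions of the forms $z_i-z_j\le c$, $z_i\le c$ and $z_i\ge c$. Mark an ordered list of coordinates. For an integer vector $\lambda$, let $P(\lambda)$ be the set of points of $P$ whose marked coordinates form $\lambda$.

**Lemma 1.** *There is an injection $P(\lambda)\times P(\mu)\to P(\lambda\vee\mu)\times P(\lambda\wedge\mu)$ that preserves the sum of the two points.*

*Proof.* Given $(z,z')$, form a graph on the coordinates. For each defining condition $z_i-z_j\le c$, join $i$ to $j$ if
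$$\max(z_i,z_i')-\min(z_j,z_j')>c.\tag{1}$$
Let $W$ be the union of the components that contain a marked coordinate at which $\lambda$ is smaller than $\mu$. Exchange $z_i$ and $z'_i$ for all $i\in W$. This preserves the sum.

Both new points lie in $P$. Conditions on one coordinate survive any exchange, and so do conditions for which (1) fails. If (1) holds, then $i$ and $j$ are both exchanged or both left alone.

Put $d=z-z'$. If $d_i\ge0\ge d_j$, the left side of (1) is $z_i-z_j\le c$. If $d_i\le0\le d_j$, it is $z'_i-z'_j\le c$. So every edge has $d_id_j>0$, and hence $d<0$ on $W$. The marked coordinates that get exchanged are therefore exactly those where $\lambda$ is smaller than $\mu$. Thus the new pair lies in $P(\lambda\vee\mu)\times P(\lambda\wedge\mu)$.

The exchange does not alter the graph. Since $\lambda$ and $\mu$ are fixed, the new pair determines $W$, and hence $(z,z')$. ∎

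## 3. The Schur expansion of $H_\lambda$

A *history* is a list $S$ of partitions $\alpha^i,\beta^i$ $(1\le i\le n)$ such that, with $\alpha^{n+1}=\varnothing$,
$$\alpha^{i+1}\prec\beta^i,\qquad \alpha^i/\beta^i\text{ is a vertical strip},\qquad \alpha^i_1=\beta^i_1 .\tag{2}$$
Its *type* is $(\beta^1_1,\dots,\beta^n_1)$, and its *weight* is
$$\operatorname{wt}(S)=\prod_{i=1}^n t_i^{\,\beta^i_1-|\beta^i|+|\alpha^{i+1}|}\;w_i^{\,|\alpha^i|-|\beta^i|}.$$
Histories form a difference system in the coordinates $\alpha^i_k,\beta^i_k$. The exponents in $\operatorname{wt}(S)$ are linear in these coordinates.

**Lemma 2.** $\displaystyle H_\lambda=\sum_{S\text{ of type }\lambda}\operatorname{wt}(S)\,s_{\alpha^1}.$

*Proof.* Let $U$ be a tableau of shape $\alpha$ with first row $R_1\le R_2\le\cdots$, where $R_j=\infty$ for $j>\alpha_1$. Say that a row of sets $A_1\le\dots\le A_r$ *fits on* $U$ if $r\ge\alpha_1$ and the maxima $M_j=\max A_j$ satisfy $M_j\le R_j$. We insert such a row into $U$ in two stages.

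*First insert the weakly increasing word $u$ formed by those $M_j$ with $M_j<R_j$.* When $M_j$ is inserted, the first row is $M_1,\dots,M_{j-1},R_j,\dots$, so it lands in position $j$. The first row thus becomes $M$. Conversely, the letters of any weakly increasing word land in strictly increasing positions of the first row, each replacing a larger entry (possibly $\infty$). So every weakly increasing word comes from exactly one $M$.

*Then insert the word $v$ formed by the non-maximal elements of the sets $A_j$, in decreasing order.* Given $M$, the non-maximal elements of $A_j$ form an arbitrary subset of $[M_{j-1},M_j)$, where $M_0=1$. These intervals partition $[1,M_r)$. So the choices of $A$ correspond to the strictly decreasing words $v$ with all letters less than $M_r$. Each letter from $A_j$ lands in position $j$, so the first row becomes $(\min A_1,\dots,\min A_r)$. Every other strictly decreasing word begins with a letter $\ge M_r$ and lengthens the first row.

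Let $\beta$ be the shape after the first stage, and let $U'$ be the final tableau, of shape $\alpha'$. By the Pieri bijection, for fixed $\alpha$ the map $(U,A)\mapsto(\beta,U')$ is a bijection onto the pairs for which $\alpha\prec\beta$, $\alpha'/\beta$ is a vertical strip, and $\alpha'_1=\beta_1$. The length of $A$ is $\beta_1$. Moreover, a row of sets may stand directly above $A$ exactly when it fits on $U'$.

Now start from the empty tableau and insert rows $n,n-1,\dots,1$ of $T$, some of which may be empty. Record the shapes $\beta^i,\alpha^i$ produced by row $i$. This is a bijection from set-valued reverse plane partitions of shape $\lambda$ to pairs (history of type $\lambda$, tableau of shape $\alpha^1$).

An element of $T$ is left uninserted exactly when it also occurs in the box directly below it. So for row $i$ we have $\mathrm{ceq}_i(T)=\lambda_i-|u|$ and $\mathrm{ex}_i(T)=|v|$, which are the exponents in $\operatorname{wt}(S)$. The occurrences of a letter in a column of $T$ occupy consecutive boxes, and only the lowest is inserted. So the final tableau has content $\mathrm{ircont}(T)$. ∎

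## 4. A symmetric Littlewood–Richardson rule

The *overlap* of a skew shape $\beta/\alpha$ is the vector $e=(e_0,\dots,e_n)$ given by
$$e_0=e_n=0,\qquad e_k=\max(0,\beta_{k+1}-\alpha_k)\quad(0<k<n).$$

Fix a partition $\kappa$. Let $g$ range over the chains of partitions $\varnothing=g^0\subseteq g^1\subseteq\dots\subseteq g^n=\kappa$. Let $e^i$ be the overlap of $g^i/g^{i-1}$, let $m^i$ be its profile plus $e^i$, and put $m_g=(m^1,\dots,m^n)$.

Let $Q_g$ be the set of integer arrays $y=(y^i_k)_{1\le i\le n,\ 0\le k\le n}$ satisfying
$$y^i_0=0,\qquad y^i_k-y^i_{k-1}\ge e^i_k\quad(k\ge1),\qquad y^i-e^i\triangleright y^{i+1}\quad(i<n).\tag{3}$$
This is a difference system. Put $\operatorname{end}(y)=(y^1_n,\dots,y^n_n)$.

**Lemma 3.** *For partitions $\nu$ and $\gamma$, the coefficient $c^\kappa_{\nu\gamma}$ is the number of triples $(g,y,y')$ with*
$$y,y'\in Q_g,\qquad y+y'=m_g,\qquad \operatorname{end}(y)=\nu,\qquad\operatorname{end}(y')=\gamma.$$

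*Proof.* We slide the strips of $\nu$ and $\gamma$ through each other until they alternate.

**Reflections.** Let $\beta/\alpha$ have overlap $e$. An integer vector $\tau$ is a partition with $\alpha\prec\tau\prec\beta$ exactly when
$$\alpha_k+e_k\le\tau_k\le\beta_k-e_{k-1}\qquad(1\le k\le n).\tag{4}$$
To *reflect* $\tau$, replace each $\tau_k$ by $(\alpha_k+e_k)+(\beta_k-e_{k-1})-\tau_k$. This is the Bender–Knuth involution. Summing over rows shows that it changes the profiles of the two strips by
$$(a,b)\longmapsto(b+e,\ a-e).\tag{5}$$
In particular it exchanges their sizes.

**Links.** Let $\alpha\prec\tau\prec\beta\prec\delta$ have strips with profiles $a,b,a'$. Let $e$ and $f$ be the overlaps of $\beta/\alpha$ and $\delta/\tau$. Then
$$a-e\triangleright a'\iff a\triangleright a'+f.\tag{6}$$
Indeed, each side says that $a\triangleright a'$ and that, for $0<k<n$, the number
$$a_k-a'_{k+1}-(\beta_{k+1}-\alpha_k)\;=\;a_{k-1}-a'_k-(\delta_{k+1}-\tau_k)$$
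is nonnegative. Call the first and third strips *linked* if the conditions in (6) hold. If the middle strip is empty, then $e=0$, and being linked just means $a\triangleright a'$.

Now take four consecutive strips with profiles $a,b,a',b'$. Let $e$ be the overlap of the union of the first two, and $e'$ that of the last two. By (6),
$$\begin{aligned}\text{strips 1 and 3 are linked}&\iff a-e\triangleright a',\\ \text{strips 2 and 4 are linked}&\iff b\triangleright b'+e'.\end{aligned}\tag{7}$$
By (5), reflecting inside both pairs exchanges these two conditions.

**Sliding.** Consider chains $\cdots\prec\kappa^{j-1}\prec\kappa^j\prec\cdots$, indexed by $j\in\mathbb Z$, that equal $\varnothing$ for $j\ll0$ and $\kappa$ for $j\gg0$. Call $\kappa^j/\kappa^{j-1}$ strip $j$. For $p\ge0$, let $C_p$ be the set of such chains in which:

- for $1\le i\le n$, strip $2i-1+p$ (the $i$th *$\nu$-strip*) has size $\nu_i$, and strip $2i-p$ (the $i$th *$\gamma$-strip*) has size $\gamma_i$;
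- all other strips are empty;
- successive $\nu$-strips are linked, and successive $\gamma$-strips are linked.

Reflect every $\kappa^j$ with $j\equiv p+1\pmod 2$. This involution moves each size $\nu_i$ one place to the right and each size $\gamma_i$ one place to the left. Since it exchanges the conditions in (7), it carries the links along. So it is a bijection $C_p\to C_{p+1}$.

In $C_n$, all $\gamma$-strips precede all $\nu$-strips, so every required link has an empty middle strip. A member of $C_n$ is therefore a Littlewood–Richardson chain from $\varnothing$ with sizes $\gamma$, followed by one with sizes $\nu$ that ends at $\kappa$. The first chain is unique and ends at $\gamma$, because $s_\varnothing s_\gamma=s_\gamma$. Hence
$$|C_0|=|C_n|=c^\kappa_{\nu\gamma}.$$

**Coordinates.** A member of $C_0$ is a chain $\varnothing=\kappa^0\prec\dots\prec\kappa^{2n}=\kappa$. Let $a^i$ and $b^i$ be the profiles of strips $2i-1$ and $2i$, and set
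$$g^i=\kappa^{2i},\qquad y^i=a^i,\qquad (y')^i=b^i+e^i.$$
Then $y+y'=m_g$, and the odd terms of the chain are recovered from $\kappa^{2i-1}_k=g^{i-1}_k+y^i_k-y^i_{k-1}$. Under this change of variables:

- the lower and upper bounds in (4) become the middle condition of (3) for $y$ and for $y'$, respectively;
- the two links in (7) become the last condition of (3) for $y$ and for $y'$, respectively;
- the prescribed sizes become $\operatorname{end}(y)=\nu$ and $\operatorname{end}(y')=\gamma$.

So $C_0$ is in bijection with the stated triples. ∎

## 5. Proof of the theorem

Fix a partition $\kappa$ and a monomial $\omega$ in $\mathbf t,\mathbf w$. For each chain $g$ as in Section 4, let
$$P_g=\{(S,y):\ S\text{ is a history},\ \ y\in Q_g,\ \ \operatorname{end}(y)=\alpha^1\}.$$
By (2) and (3), this is a difference system, and it does not depend on $\lambda$ or $\mu$. Mark the coordinates $\beta^1_1,\dots,\beta^n_1$, which give the type of $S$.

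By Lemmas 2 and 3, the coefficient of $\omega s_\kappa$ in $H_\lambda H_\mu$ is
$$\sum_g\#\Big\{\big((S,y),(S',y')\big)\in P_g(\lambda)\times P_g(\mu):\ \ y+y'=m_g,\ \ \operatorname{wt}(S)\operatorname{wt}(S')=\omega\Big\}.\tag{8}$$
Both conditions in (8) depend only on the sum of the two points. So, for each $g$, Lemma 1 injects the set in (8) into the corresponding set for $(\lambda\vee\mu,\lambda\wedge\mu)$. Hence the coefficient of $\omega s_\kappa$ in $H_\lambda H_\mu$ is at most its coefficient in $H_{\lambda\vee\mu}H_{\lambda\wedge\mu}$. ∎

In particular, each coefficient of the difference counts the pairs that the injection misses.

## 6. A by-product: the Okounkov inequality

For a vector $z$ and an integer $h$, let $z+h$ denote the result of adding $h$ to every coordinate.

**Corollary.** *For all partitions $\lambda,\mu$ and all integers $h\ge0$,*
$$H_\lambda H_\mu\le_s H_{(\lambda-h)\vee\mu}\,H_{\lambda\wedge(\mu+h)}
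\qquad\text{and}\qquad
H_\lambda H_\mu\le_s H_{\lceil(\lambda+\mu)/2\rceil}\,H_{\lfloor(\lambda+\mu)/2\rfloor}.$$

*Proof.* Give $P_g$ an extra marked coordinate $z_0$, and rewrite each bound on a single coordinate $z_i$ as the same bound on $z_i-z_0$. The new system is invariant under $z\mapsto z\pm h$, and $P_g$ is its slice $z_0=0$.

Given $(z,z')\in P_g(\lambda)\times P_g(\mu)$, apply Lemma 1 in the new system to $(z,z'+h)$. The resulting points have marked values $(h,\lambda\vee(\mu+h))$ and $(0,\lambda\wedge(\mu+h))$. Subtracting $h$ from the first point gives a sum-preserving injection
$$P_g(\lambda)\times P_g(\mu)\to P_g((\lambda-h)\vee\mu)\times P_g(\lambda\wedge(\mu+h)).$$
The first inequality now follows from (8).

For the second, the theorem lets us assume $\lambda\supseteq\mu$. If $\max_i(\lambda_i-\mu_i)=h+1\ge2$, use the first inequality to replace $(\lambda,\mu)$ by $(\lambda\wedge(\mu+h),\,(\lambda-h)\vee\mu)$. This preserves $\lambda+\mu$, changes each difference $\lambda_i-\mu_i$ equal to $h+1$ into $h-1$, and leaves the others alone. Repeat until all differences are $0$ or $1$. ∎
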